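\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Length and regularity of domain walls in the coarsening Ising model at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hinrichsen and Antoni [Phys. Rev. E {\bf 57}, 2650 (1998)] located the domain walls of a coarsening Ising model by comparing three replicas driven by common noise. Their heat bath simulations suggested smooth walls whose length decays as $t^{-\kappa}$ with $\kappa\simeq1/2$, but an equivalent algorithm gave other exponents. We treat their observable rigorously, in two dimensions and for all $0<T<T_c$. On time average and up to logarithmic factors, the heat bath signal equals both the length of the long Peierls contours and the excess free energy of a single replica, and no local algorithm gives a smaller signal. We also prove that $\kappa\le1/2$, and that the walls have fractal dimension one on scales between a power of $\ln t$ and a small power of $t$. The inequality $\kappa\ge1/2$ remains open.
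\end{abstract}

\maketitle

\section{Introduction}

A ferromagnet that is cooled suddenly below its critical temperature breaks up into growing domains. Without a conservation law the walls are expected to move by curvature, so that their length per site decays as $t^{-\kappa}$ with $\kappa=1/2$~\cite{Bray}. At positive temperature this is difficult to observe directly, since most broken bonds surround small thermal islands.

Building on an idea of Derrida~\cite{Derrida}, Hinrichsen and Antoni~\cite{HA} proposed to run the coarsening system $A$ together with two oppositely magnetized replicas $B$ and $C$ under the same noise. A site is marked as part of a wall if $A$ differs from both $B$ and $C$ in its vicinity. With heat bath dynamics (HBD) they measured $\kappa\simeq0.5$ in two dimensions and inferred that the walls are not fractal. The method has since been applied to competing interactions and to spin glasses~\cite{Applications}.

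Its weak point, stressed in Refs.~\cite{HA,Review}, is that the outcome depends on how the replicas share the noise. Glauber dynamics (GD) generates the same process on each replica, yet it gave temperature-dependent exponents. No criterion was available for choosing between the two, and the regularity of the walls was left as a conjecture.

Later simulations found walls that are smooth below the domain size and resemble percolation hulls above it~\cite{Geometry}. Motion by curvature has been proven for a single droplet at $T=0$~\cite{LST} and for the deterministic Allen--Cahn equation with small random data~\cite{HLR}. For $0<T<T_c$, Gheissari and Sly~\cite{GS} proved rapid ordering from strongly biased initial states. Ganguly and Gheissari~\cite{GG} improved the quasi-polynomial mixing bound of Ref.~\cite{LMST}, for a square with plus boundary, to a polynomial one. These theorems do not describe the walls after a symmetric quench, and to our knowledge the questions of Ref.~\cite{HA} have had no rigorous answer.

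Here we prove three results for the dynamics and the observable of Ref.~\cite{HA}. First, HBD measures the true wall length up to logarithmic factors, and to the same accuracy other algorithms can only overestimate it. Second, $\kappa\le1/2$. Third, the walls have dimension one up to a scale that grows as a power of $t$.

The proofs use the free energy as a Lyapunov function, following Holley~\cite{Holley}, and deduce local equilibrium from small entropy production, as is done for hydrodynamic limits~\cite{GPV}. Bounding motion by dissipation is the idea behind the Kohn--Otto bounds for conserved dynamics~\cite{KO} and behind thermodynamic speed limits~\cite{SFS}. In our case the independence of distant regions takes the place of the conservation law.

Section~\ref{Def} gives the definitions and states the results. Section~\ref{Tools} lists the known facts we use and derives two entropy bounds. The wall length under HBD is treated in Sec.~\ref{Length}, the fractal dimension in Sec.~\ref{Fractal}, and general algorithms in Sec.~\ref{Algo}. Section~\ref{End} discusses what remains open.

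\section{Domain walls and their detection}
\label{Def}

Consider spins $\sigma_i=\pm1$ on $\mathbb Z^2$ at a fixed temperature $0<T<T_c$, with $\beta=1/k_BT$. Let $h_i$ be the sum of the four neighbors of $\sigma_i$. All spins are updated in parallel, and $\sigma_i(t+1)=+1$ with probability
\begin{equation}
p(h_i(t)),\qquad p(h)=1/(1+e^{-2\beta h}).
\label{p}
\end{equation}
Replica $A$ starts from independent fair spins, $B$ from all plus and $C$ from all minus.

By an {\em algorithm} we mean any translation-invariant joint evolution in which, given the past, the triples $(\sigma^A_i,\sigma^B_i,\sigma^C_i)(t+1)$ at different sites are independent and each component obeys Eq.~(\ref{p}) with its own field. This includes GD. It also includes HBD, where $\sigma_i(t+1)={\rm sgn}[p(h_i(t))-z_i(t)]$ with common uniform random numbers $z_i(t)$. HBD preserves the sitewise order of configurations and of boundary conditions.

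As in Ref.~\cite{HA}, we put $\Delta_i=1$ if on the five sites $i$, $i\pm(2,0)$, $i\pm(0,2)$ replica $A$ differs somewhere from $B$ and somewhere from $C$. Let $\Delta(t)=\Pr[\Delta_i(t)=1]$, and write $\Delta_{\rm HB}$ in the case of HBD.

The parallel dynamics of one replica consists of two independent chains with the same law up to a shift, and we follow one of them. Call $i$ {\em active} at time $t$ if $i_1+i_2+t$ is even. Put $\eta_i(t)=\sigma_i(t)$ on active sites and $\eta_i(t)=\sigma_i(t-1)$ elsewhere, with $\eta(0)=\sigma(0)$. Each step then resamples one sublattice of $\eta$ from the Ising distribution given the other. Without a superscript, $\eta$ refers to replica $A$.

Distances and diameters are measured in the norm $|x|=|x_1|+|x_2|$. We write $Q_r(x)$ for the square of $(2r+1)^2$ sites centered at $x$, and $Q_r=Q_r(0)$. The letters $K$ and $c$ denote large and small positive constants, which may change from line to line and depend only on $T$ unless stated otherwise.

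We compare $\Delta$ with two quantities that involve a single replica. The first is geometric. The dual edges between opposite spins form Peierls contours. Where four such edges meet, we round the corners so that the two spins on the diagonal of one fixed direction stay connected. A {\em chain} is a path of equal spins with steps along lattice edges or these diagonals, so every contour is bordered by a plus chain and a minus chain. A {\em piece} is a sequence of consecutive edges of a contour.

Fix a large final time $t$ and put $\ell=\lceil\ln^2t\rceil$. A contour of diameter at least $\ell$ is called a {\em wall}, and $\rho(u)$ is the mean number of wall edges per site at time $u$. If $n_x$ counts the contours of diameter less than $\ell$ that surround $x$, then
\begin{equation}
\phi_x=(-1)^{n_x}\eta_x
\end{equation}
is the configuration with the islands erased. It is odd under spin reversal, depends only on the spins in $Q_{\ell+1}(x)$, and changes sign exactly across the walls.

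The second quantity is thermodynamic. On a torus of even side with $N$ sites, let $\mu$ be the Gibbs measure and $\nu_u$ the law of $\eta(u)$. With $H(\nu|\mu)=\sum\nu\ln(\nu/\mu)$, the excess free energy per site in units of $k_BT$ is
\begin{equation}
f(u)=\lim_{N\to\infty}N^{-1}H(\nu_u|\mu).
\end{equation}
Influence travels one site per step, so this limit exists and local averages on a large torus equal those on $\mathbb Z^2$. The limit $N\to\infty$ is always taken first. The transition operator $P$ of one step is a conditional expectation for $\mu$, whence $H(\nu|\mu)=H(\nu|\nu P)+H(\nu P|\mu)$. The entropy production therefore satisfies
\begin{equation}
I(u):=f(u)-f(u+1)=\lim_{N\to\infty}N^{-1}H(\nu_u|\nu_{u+1})\ge0,\qquad \sum_uI(u)\le f(0)\le K.
\label{I}
\end{equation}

We write $X\lesssim Y$ if, for large $t$, $X\le(\ln t)^KY$ up to a {\em negligible} term, meaning one that decays faster than any power of $t$. We write $X\asymp Y$ if this holds in both directions. A bar denotes the running average $\bar X(t)=t^{-1}\sum_{u=0}^{t-1}X(u)$, which leaves decay exponents below one unchanged.

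The first result is
\begin{equation}
\bar\Delta_{\rm HB}(t)\asymp\bar\rho(t)\asymp\bar f(t),\qquad\text{and}\qquad \bar\Delta(t)\gtrsim\bar\rho(t)\ \text{ for every algorithm}.
\label{R1}
\end{equation}
The second is that, for every algorithm,
\begin{equation}
\max_{\sqrt t\le u\le t}\sqrt u\,\bar\Delta(u)\gtrsim1,\qquad \bar\Delta(t)\gtrsim t^{-2/3}.
\label{R2}
\end{equation}
Thus $\Delta(t)=O(t^{-\kappa})$ is impossible for $\kappa>1/2$. Whenever the decay exponents exist, they obey $\kappa_{\rm GD}\le\kappa_{\rm HB}\le1/2$.

The third result holds for suitable constants $a>0$ and $K$ depending only on $T$, and for every $0<\epsilon<1$. Call a piece {\em crumpled} if its diameter $r$ satisfies $(\ln t)^{K/\epsilon}\le r\le t^a$ and it has more than $r^{1+\epsilon}$ edges. Let $\rho^*(u)$ be the mean number of edges per site that lie on a crumpled piece. Then for large $t$
\begin{equation}
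\bar\rho^*(t)\le t^{-1/13}\,\bar\rho(t).
\label{R3}
\end{equation}

\section{Equilibrium properties and entropy bounds}
\label{Tools}

Let $\mu^\pm_\Lambda$ be the Ising measure in $\Lambda$ with plus or minus boundary, and $\mu^\pm$ the pure phases. A square has {\em diagonal boundary} if its north and east sides are plus and the other two are minus. We use four known facts, valid for all $0<T<T_c$ and for either rounding convention.

\begin{enumerate}
\item[(i)] Under $\mu$, $\mu^\pm$ or $\mu_\Lambda^\pm$, if the squares $Q_{2r}(x_1),\dots,Q_{2r}(x_k)$ are disjoint, the probability that every $Q_r(x_j)$ contains a piece of diameter at least $r/10$ is at most $(Ke^{-cr})^k$. Indeed, contours lie in the dual random-cluster configuration. This is subcritical, and its connections decay exponentially even with wired boundary~\cite{DRT}. In particular, under $\mu^+_\Lambda$ or $\mu^+$ a given site lies on a minus chain of diameter at least $r$ with probability at most $Ke^{-cr}$, and $\mu^+(\phi_0=-1)\le Ke^{-c\ell}$.

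\item[(ii)] For $y\in\Lambda\subset\Lambda'\subseteq\mathbb Z^2$, one has $0\le\mu^+_\Lambda(\sigma_y)-\mu^+_{\Lambda'}(\sigma_y)\le Ke^{-c\,{\rm dist}(y,\Lambda'\setminus\Lambda)}$~\cite{Decay}.

\item[(iii)] In $Q_r$ with diagonal boundary, the open contour moves farther than $\delta r$ from the diagonal with probability at most $Ke^{-cr}$, with constants depending on $\delta>0$. This follows from the random-line representation and the sharp triangle inequality for the surface tension~\cite{PV}.

\item[(iv)] Continuous-time single-site heat bath dynamics in $Q_r$, $r\ge2$, with plus or diagonal boundary, has mixing time at most $r^K$ (Theorems 1.1 and 1.3 of Ref.~\cite{GG}).
\end{enumerate}

Fact (iv) carries over to sublattice updates. It implies the Poincar\'e inequality $\|v\|^2\le r^K\sum_y\|v-P_yv\|^2$ for $v$ of mean zero, where $P_y$ resamples site $y$ and the norm is the equilibrium $L^2$ norm. Let $1+v$ be the density of the current law. After the first step, $v$ does not depend on the sublattice just updated. For $y$ on the other sublattice, $\|v-P_yv\|\le\|v-Pv\|$. Hence
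\[
\|v\|^2\le r^K|Q_r|\,(\|v\|^2-\|Pv\|^2).
\]
Initially $\|v\|\le e^{Kr^2}$. So there is an integer $b=b(T)$ such that {\em after $r^b$ or more steps, from any initial state, the law is within $e^{-r}$ of equilibrium in total variation}. We use (iv) in this form.

Run HBD on $\mathbb Z^2$ from all plus and from $\mu^+$ with the same noise. The first copy lies above the second, and below the dynamics in $Q_r$ with plus boundary. By (ii) and (iv) with $r=\lfloor s^{1/b}\rfloor$, the probability that the copies differ at a given site after $s$ steps is at most
\begin{equation}
m(s)=K\exp(-cs^{1/b}).
\label{m}
\end{equation}

We will need regions that are shielded by plus spins. Given a finite set $\Lambda$ and a part $\Sigma$ of its outer boundary, let $M$ be the set of minus sites joined to $\Sigma$ by a nearest-neighbor path of minus sites in $\Lambda\cup\Sigma$. It includes the minus sites of $\Sigma$. Let $D^+$ consist of the sites of $\Lambda$ that are neither in $M$ nor adjacent to it, and define $D^-$ by exchanging the signs. Unless specified, $\Sigma$ is the whole boundary. Three properties will be used:
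\begin{enumerate}
\item[(D1)] Changing spins in $D^+$ does not change $D^+$.
\item[(D2)] All sites of $(\Lambda\cup\Sigma)\setminus D^+$ adjacent to $D^+$ are plus. Hence HBD restricted to $D^+$ lies, on $D^+$, above HBD in $\Lambda$ started from all minus, with plus on $\Sigma$ and minus on the rest of the boundary.
\item[(D3)] If $\Lambda=Q_r$ and $\phi=+1$ on $Q_{r+1}$, then $D^+\supseteq Q_{r-\ell}$.
\end{enumerate}
The first two hold because $M$ is enclosed by a layer of plus sites outside $D^+$. The third holds because every minus site with $\phi=+1$ is surrounded by a contour of diameter less than $\ell$.

The first entropy bound says that events which are rare in both phases cost free energy. Let $g_x\in[0,1]$ depend on the spins in $Q_r(x)$, $r\ge2$, and let $\mu^\pm(g_x)\le\gamma$. Then for every measure $\nu$ on a large torus
\begin{equation}
\frac1N\sum_x\nu(g_x)\le K\Big[\frac{r^2}{N}H(\nu|\mu)+\gamma+e^{-cr}\Big].
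\label{Static}
\end{equation}

To prove this, let $\chi_x$ indicate that $Q_{5r}(x)$ contains a piece of diameter at least $r$. Construct $D^\pm$ in $Q_{3r}(x)$, and let $g_x^\pm$ be $g_x$ times the indicator of $D^\pm\supseteq Q_{2r}(x)$. Property (D3) with cutoff $r$ in place of $\ell$ gives $g_x\le\chi_x+g_x^++g_x^-$. By (D1), (D2) and (ii), the $\mu$-expectation of $g^\pm_x$ given the spins outside $Q_{3r}(x)$ is at most $\gamma+Ke^{-cr}$.

Let $G$ be a set of sites whose squares $Q_{10r}(x)$ are disjoint. Expand $\prod_{x\in G}(1+\chi_x+g^+_x+g^-_x)$, integrate out the factors $g^\pm_x$, and apply (i) to the factors $\chi_x$. Since $2^{g_x}\le1+g_x$, we obtain
\[
\mu\big(2^{\sum_{x\in G}g_x}\big)\le(1+2\gamma+Ke^{-cr})^{|G|}.
\]
The inequality $\nu(X)\le H(\nu|\mu)+\ln\mu(e^X)$ now bounds $\sum_{x\in G}\nu(g_x)$. Partitioning the torus into at most $Kr^2$ such sets gives Eq.~(\ref{Static}).

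The second bound says that a pattern which the dynamics removes quickly must produce entropy. Fix $\Lambda\subseteq Q_r$ and $\Sigma$, translated to each site $x$. Let $g_x\in[0,1]$ depend on the spins in $Q_{r+1}(x)$. Suppose that from any initial state, $s$ steps of the dynamics restricted to $D^+$ bring the expectation of $g_x$ to at most $\gamma$. Then for $u\ge1$
\begin{equation}
\langle g\rangle_u\le Ks^2r^2I(u)+2\gamma,
\label{Dynamic}
\end{equation}
where $\langle g\rangle_u$ is the spatial average of $\nu_u(g_x)$.

For the proof, let $J_x$ be the relative entropy of the marginals of $\nu$ and $\nu P$ on $Q_{r+1}(x)$. The two measures agree on the frozen sublattice, and given that sublattice $\nu P$ is a product measure. Relative entropy with respect to a product measure is superadditive over disjoint sets. Together with convexity, this gives for any $\nu$
\begin{equation}
\sum_xJ_x\le Kr^2H(\nu|\nu P).
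\label{J}
\end{equation}

Now take $\nu=\nu_u$. Let $\pi$ be the Ising measure on $Q_{r+1}(x)$ with free boundary, and let $\psi^2$ and $\psi'^2$ be the densities of the marginals of $\nu_u$ and $\nu_{u+1}$ with respect to $\pi$. Relative entropy bounds the squared Hellinger distance, so $\|\psi-\psi'\|^2\le J_x$ in $L^2(\pi)$.

By (D1), the two sublattice updates restricted to $D^+$ are orthogonal projections in $L^2(\pi)$. One of them fixes $\psi$, because $\psi$ does not depend on the spins of $Q_r(x)$ that were just resampled. The other fixes $\psi'$ for the same reason, and therefore moves $\psi$ by at most $\sqrt{J_x}$. If $W$ is the transition operator for $s$ restricted steps, it follows that $\|\psi-W^*\psi\|\le s\sqrt{J_x}$. Jensen's inequality gives
\[
\|\sqrt{g_x}\,W^*\psi\|^2\le\pi\big(g_xW^*(\psi^2)\big)=\pi(\psi^2\,Wg_x)\le\gamma .
\]
Hence $\nu_u(g_x)=\|\sqrt{g_x}\,\psi\|^2\le2s^2J_x+2\gamma$, and Eq.~(\ref{Dynamic}) follows from Eq.~(\ref{J}).

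\section{Heat bath dynamics: Free energy and the decay of the wall length}
\label{Length}

Put $s=\ell^b$, so that $s\lesssim1$ and $m(s)$ is negligible. We claim that, uniformly in $u\ge1$,
\begin{align}
\rho(u)&\lesssim f(u),\label{A}\\
\Delta_{\rm HB}(u+s)&\lesssim f(u),\label{B}\\
f(u+s)&\lesssim\rho(u)+I(u).\label{C}
\end{align}
The first inequality is Eq.~(\ref{Static}) applied to the event that a given edge belongs to a wall, which is negligible in both phases by (i).

For the second, let $q(\eta)$ be the probability that two HBD copies, started from $\eta$ and from all plus, differ somewhere on $Q_2$ after $s$ steps. (We suppress the dependence on which sublattice moves first.) The function $q$ is decreasing, depends only on the spins in $Q_{s+2}$, and has $\mu^+(q)\le25m(s)$. Replica $B$ lies between $A$ and a copy restarted from all plus at time $u$, and the corresponding statement holds for $C$. Given $\eta(u)=\eta$, a site active at time $u+s$ is therefore marked with probability at most the translate of $\min\{q(\eta),q(-\eta)\}$. This function has negligible mean in both phases, so Eq.~(\ref{Static}) gives Eq.~(\ref{B}).

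For the third, construct $D^+$ in $Q_{3s}$ and let $g$ be $q$ times the indicator of $D^+\supseteq Q_{s+2}$. By (D2) and (iv), $(3s)^b$ restricted steps bring its expectation to at most $\mu^+_{Q_{3s}}(q)+e^{-3s}$. This is negligible, since $\mu^+_{Q_{3s}}(q)\le\mu^+(q)$. Equation~(\ref{Dynamic}) gives $\langle g\rangle_u\lesssim I(u)$.

Let $\zeta=\phi(\eta(u))$, and let $Y$ be a copy started at time $u$ from $\mu^+$, independently of $\eta(u)$, and driven by fresh numbers $z_i$. Drive $\eta$ by $z_i$ where $\zeta_i=+1$ and by $1-z_i$ where $\zeta_i=-1$. This does not alter the law of $\eta$, and $Y$ remains independent of $\zeta$.

If $\zeta=+1$ on $Q_{3s+1}$, then by (D3) the conditional probability that $\eta_0\ne Y_0$ at time $u+s$ is at most $g(\eta(u))+m(s)$. If $\zeta=-1$ there, the same holds for $-\eta$. The remaining case has probability at most $Ks^2\rho(u)$. Thus $\eta_i=\zeta_iY_i$ at time $u+s$, except on a set of sites of density
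\[
w\lesssim\rho(u)+I(u).
\]

The energies per site of $\eta(u+s)$ and $Y$ then differ by at most $K(w+\rho(u))$. The exceptional set has entropy at most $S_2(w)$ per site, where $S_2$ is the binary entropy. Given $\zeta$, this set and $\eta(u+s)$ determine $Y(u+s)$. The entropies per site therefore satisfy
\[
S(\eta(u+s))\ge S(\eta(u+s)\,|\,\zeta)\ge S(Y|\zeta)-S_2(w)=S(Y)-S_2(w).
\]
Since $Y$ has the equilibrium free energy, $f(u+s)\le S_2(w)+K(w+\rho(u))$. Finally $S_2(w)\le(1+\ell)(w+e^{-\ell})\lesssim w$, which proves Eq.~(\ref{C}).

We next show that walls sweep out area at most diffusively. Let $\Phi(u_0,u_1)$ be the mean fraction of sites at which $\phi$ differs between times $u_0$ and $u_1$. Then
\begin{equation}
\Phi(u_0,u_1)\lesssim f(u_0)\sqrt{u_1-u_0}\qquad(1\le u_0<u_1\le t).
\label{Speed}
\end{equation}

To see this, work on the torus and condition on $\zeta=\phi(\eta(u_0))$. For $u\ge u_0$ the conditional law $\nu^\zeta_u$ evolves by the same dynamics, so $F(u)=N^{-1}\mathbb E\,H(\nu_u^\zeta|\mu)$ is nonincreasing. Conditioning raises the mean relative entropy at time $u_0$ by the entropy of $\zeta$, and $\zeta$ is determined by its wall edges and one sign. By Eq.~(\ref{A}),
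\[
F(u_0)\le f(u_0)+2S_2(\rho(u_0)/2)+o(1)\lesssim f(u_0),
\]
where $o(1)$ vanishes as $N\to\infty$.

Write $\nu=\nu_u^\zeta$, $\nu'=\nu P$ and $e_x=\phi_x-P\phi_x$. Since $P^2=P$, we have $\nu(\phi_x)-\nu'(\phi_x)=\nu(e_x)-\nu'(e_x)$. Factor the difference of the marginals on $Q_{\ell+2}(x)$ as $(\sqrt\nu-\sqrt{\nu'})(\sqrt\nu+\sqrt{\nu'})$. The Cauchy--Schwarz inequality then gives
\begin{equation}
|\nu(\phi_x)-\nu'(\phi_x)|^2\le2\,[\nu(e_x^2)+\nu'(e_x^2)]\,J_x .
\label{CS}
\end{equation}
As $P$ is a conditional expectation in both phases, $\mu^\pm(e_x^2)\le\mu^\pm((\phi_x\mp1)^2)\le Ke^{-c\ell}$. By Eq.~(\ref{Static}), applied to $e_x^2/4$, the average over $x$ and $\zeta$ of the bracket in Eq.~(\ref{CS}) is $\lesssim F(u_0)$. By Eq.~(\ref{J}), the average of $J_x$ is $\lesssim F(u)-F(u+1)$.

Now $1-2\Phi(u_0,u)$ is the average of $\zeta_x\nu^\zeta_u(\phi_x)$. Consequently
\[
|\Phi(u_0,u+1)-\Phi(u_0,u)|\lesssim\sqrt{F(u_0)\,[F(u)-F(u+1)]}.
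\]
Summing over $u$ with the Cauchy--Schwarz inequality proves Eq.~(\ref{Speed}).

On the other hand, the walls cannot disappear without sweeping out area. At time $u_0$, the values of $\phi$ at the origin and at $x=(2u_0+2\ell+4,0)$ are independent fair signs, so they differ with probability $1/2$. At time $t$ they differ with probability at most $K|x|\rho(t)\lesssim u_0f(t)$. Hence $1\lesssim u_0f(t)+\Phi(u_0,t)$. Applying Eq.~(\ref{Speed}) on the $O(\ln t)$ dyadic intervals between $u_0$ and $t$, we find
\begin{equation}
1\lesssim u_0f(t)+\max_{u_0\le u\le t}\sqrt u\,f(u).
\end{equation}
First choose $u_0=\lceil\sqrt t\,\rceil$. Then choose $u_0=\lceil t^{2/3}\rceil$ and use $uf(u)\le t\bar f(t)$, which holds because $f$ is nonincreasing. The two choices give
\begin{equation}
\max_{\sqrt t\le u\le t}\sqrt u\,f(u)\gtrsim1,\qquad t\bar f(t)\gtrsim t^{1/3}.
\label{Lower}
\end{equation}

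Finally, sum Eqs.~(\ref{A})--(\ref{C}) over $1\le u<t$. The initial time, the shift by $s$ and the sum of $I(u)$ each contribute $\lesssim1$, which is absorbed because $t\bar f(t)\gtrsim t^{1/3}$. We conclude that
\begin{equation}
\bar\Delta_{\rm HB}(t)\lesssim\bar f(t)\asymp\bar\rho(t),\qquad t\bar\rho(t)\gtrsim t^{1/3}.
\label{Half}
\end{equation}

\section{The fractal dimension of the walls}
\label{Fractal}

To prove Eq.~(\ref{R3}), we show that a crumpled piece contains a deep bay and that bays produce entropy. Put $v_\pm(x)=x_1\pm x_2$, so that $|x|=\max(|v_+|,|v_-|)$. Choose $\delta<1/20$ so small that $\delta^{-1}\le(13\delta)^{-1-\epsilon/2}$. In this section $K$ and $c$ may depend on $\delta$. Set $r_0=\ell^{2b}$ and $L=t^a$ with $a=1/(8b+20)$.

For an integer $r\in[r_0,L]$ let $d=\lceil\delta r\rceil$. A {\em bay of scale $r$} is a piece of diameter at most $r$ along which one of the four functions $\pm v_\pm$ first rises by $2d$ and later falls by $2d$.

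Consider a piece that contains no bay, and let $n(r)$ be the largest number of edges in a subpiece of diameter at most $r$. For $r_0\le r\le L$, cut such a subpiece each time it first reaches distance $6d$ from the previous cut. On each complete part, $v_+$ or $v_-$ changes by $6d$.

Suppose $v_+$ rises by $6d$ on one part. Then it cannot fall by $2d$ before or after that part. So all parts on which it changes by $6d$ are rises, and $j$ of them produce a net rise of at least $4dj$. Thus $j\le r/4d\le1/4\delta$. The same holds for falls and for $v_-$. Altogether there are at most $1/\delta$ parts, each of diameter at most $12d\le13\delta r$, and
\begin{equation}
n(r)\le\delta^{-1}n(13\delta r).
\end{equation}
Since $n(r)\le Kr_0^2$ for $r<r_0$, induction gives $n(r)\le Kr_0^2r^{1+\epsilon/2}$. For large $t$ this is at most $r^{1+\epsilon}$ once $r\ge(\ln t)^{21b/\epsilon}$. With this lower cutoff, every crumpled piece contains a bay.

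We now bound the density of bays of scale $r$. By symmetry it suffices to treat the function $v_+$. After shortening the bay and translating it, we may assume that its ends lie on the line $v_+=-d$ within distance $r+d+1$ of the origin, that it otherwise lies above this line, that it reaches $v_+=d$, and that it stays well inside $Q=Q_{2r}$. Put
\[
\Lambda=\{y\in Q:\ v_+(y)>-d\},
\]
and let $\Sigma$ be the north and east boundary of $Q$.

The bay and the segment between its ends enclose a region. Suppose that the spins bordering the bay are minus on the inside, the other case being symmetric. A nearest-neighbor path in $\Lambda\cup\Sigma$ can enter the region only from a plus site. No inside site is therefore in $M$ or adjacent to $M$. It follows that $D^+$ contains a minus chain of diameter at least $d/4$ in the half plane $v_+\ge d/2$. Let $g$ be the indicator of this last event.

We claim that $(2r)^b$ steps restricted to $D^+$ make the expectation of $g$ negligible. Let $X'$ be HBD in $\Lambda$, with plus on $\Sigma$ and minus on the remaining boundary. Let $X\ge X'$ be HBD in $Q$ with diagonal boundary. Both start from all minus and use the same noise. By (D2), it is enough to show that $X'$ is unlikely to contain such a chain after $(2r)^b$ steps.

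For $X$ this follows from (iv). Indeed, in equilibrium the open contour stays in $|v_+|\le d/4$ by (iii), and above it the boundary is plus, so that (i) applies. It remains to transfer the conclusion to $X'$. We use a buffer, in the spirit of Ref.~\cite{GS}.

Take a site $y\in Q$ on the line $v_+=-\lfloor d/2\rfloor$. For fewer than $\sqrt r$ steps $X_y=X'_y$, because influence from $Q\setminus\Lambda$ has not yet arrived. For later times put $k=\lfloor r^{1/(2b)}\rfloor\ge\ell$, and choose a translate $Q'\subset\Lambda$ of $Q_k$ that contains $Q_k(y)\cap Q$. The process $X'$ lies above the dynamics in $Q'$ with minus boundary. Since $k^b\le\sqrt r$, facts (iv) and (ii) give
\[
\Pr[X'_y=+1]\ge\mu^-_{Q'}(\sigma_y=+1)-e^{-k}\ge\mu^-_Q(\sigma_y=+1)-Ke^{-ck}.
\]
The process $X$ lies below its equilibrium. Conditioning on the open contour, beneath which the boundary is minus, and using (iii), we get
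\[
\Pr[X_y=+1]\le\mu^-_Q(\sigma_y=+1)+Ke^{-cr}.
\]
As $X'\le X$, the probability of $X_y\ne X'_y$ is negligible. It remains negligible after summing over all sites of the line and all times up to $(2r)^b$. While the two processes agree on the line, they also agree above it. This proves the claim.

By Eq.~(\ref{Dynamic}), $\langle g\rangle_u\le Kr^{2b+2}I(u)$ up to a negligible term. Every edge of a crumpled piece is within distance $3L$ of the center of such an event, for some scale $r\le L$, orientation and sign. Hence $\rho^*(u)\le KL^{2b+5}I(u)$ for $u\ge1$, again up to a negligible term. Equation~(\ref{I}) now gives
\begin{equation}
t\bar\rho^*(t)\le KL^{2b+5}=Kt^{1/4}.
\end{equation}
Comparison with $t\bar\rho(t)\gtrsim t^{1/3}$ proves Eq.~(\ref{R3}).

\section{The role of the algorithm}
\label{Algo}

An algorithm can mark far too many sites. With independent noise for the three replicas, for example, $\Delta(t)$ does not decay at all. We show that no algorithm can overlook the walls: there is an integer $k=k(T)$ such that
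\begin{equation}
\rho(u+2)\lesssim\Delta(u+k+1)+m(u+2),
\label{Detect}
\end{equation}
uniformly in $u$ and in the algorithm. The proof first finds both kinds of damage near a wall and then moves them into one window of five sites.

Among the sites active at time $u+1$, let $U$ be those with $h^A_i(u)\ne h_i^B(u)$ and $V$ those with $h^A_i(u)\ne h^C_i(u)$. As an auxiliary construction, continue the replicas from time $u$ by two steps of HBD with fresh noise. The resulting configurations $\tilde A,\tilde B,\tilde C$ have the individual laws of $\eta^A,\eta^B,\eta^C$ at time $u+2$. Moreover, $\tilde A$ can differ from $\tilde B$ only within distance one of $U$, and from $\tilde C$ only within distance one of $V$.

Call a point $x$ of the coarse lattice $R\mathbb Z^2$ {\em bad} if $\tilde B$ or $\tilde C$ has a piece of diameter at least $R$ in $Q_{10R}(x)$. By Eq.~(\ref{m}), the laws of $\tilde B$ and $\tilde C$ on $Q_\ell$ are within $K\ell^2m(u+2)$ of $\mu^+$ and $\mu^-$.

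There are at most $8^n$ self-avoiding coarse paths of $n$ points from the origin, diagonal steps included. Each contains a fixed fraction of points whose squares $Q_{20R}(x)$ are disjoint. If all these points are bad, at least half are bad because of the same replica. By (i), we can fix $R=R(T)$ so large that a bad path from the origin leaves $Q_{\ell/5}$ with probability at most $Ke^{-c\ell}+K\ell^2m(u+2)$.

Outside this event, a wall of $\tilde A$ that passes next to the origin enters $Q_R(x)$ for some point $x\in Q_{\ell/2}$ that is not bad. It then has one piece crossing $Q_{3R}(x)\setminus Q_R(x)$ and another crossing $Q_{8R}(x)\setminus Q_{6R}(x)$. The first is not a piece of $\tilde B$, so $\tilde A$ and $\tilde B$ differ next to it. Likewise $\tilde A$ and $\tilde C$ differ next to the second. Let $E$ be the event that $Q_\ell$ contains sites $i\in U$ and $j\in V$ with $4\le|i-j|\le30R$. It is determined at time $u$, and we have shown that
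\begin{equation}
\rho(u+2)\lesssim\Pr[E]+m(u+2).
\label{E}
\end{equation}

We now return to the given algorithm. Let $\alpha>0$ be a lower bound for $p(h)$, $1-p(h)$ and $|p(h)-p(h')|$ over the possible fields $h\ne h'$. Suppose $h_i^B>h^A_i$, and let $i'$ be any neighbor of $i$. Whatever the coupling, the next step gives $\sigma^B_i>\sigma^A_i$ with probability at least $p(h^B_i)-p(h^A_i)\ge\alpha$. Independently, the other three neighbors of $i'$ receive $\sigma^B=+1$ with probability at least $\alpha^3$. Then $h^B_{i'}>h^A_{i'}$.

The same argument applies to the opposite inequality and to the pair $A,C$. If the target sites satisfy $|i'-j'|\ge4$, their neighborhoods are disjoint, so both field differences move as prescribed with probability at least $\alpha^8$.

One such step can change $i-j$ by $0$, $(\pm1,\pm1)$ or $(\pm2,0)$, and $|i-j|$ is even. We first move $i-j$ to the horizontal axis at constant norm, then shorten it to $(\pm4,0)$, and then keep it fixed. This can be done in exactly $k=45R$ steps, with the norm never below $4$. One further step gives $\sigma^A_i\ne\sigma^B_i$ and $\sigma^A_j\ne\sigma^C_j$ with probability at least $\alpha^2$, which marks the midpoint of $i$ and $j$. Therefore
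\[
\alpha^{8k+2}\Pr[E]\le|Q_{\ell+k}|\,\Delta(u+k+1).
\]
Together with Eq.~(\ref{E}) this proves Eq.~(\ref{Detect}).

Since $m$ is summable, Eq.~(\ref{Detect}) gives $t\bar\rho(t)\lesssim t\bar\Delta(t)+1$. The last term is absorbed because $t\bar\rho(t)\gtrsim t^{1/3}$. Combined with Eq.~(\ref{Half}), this proves Eq.~(\ref{R1}). Taking $u\in[\sqrt t,t]$ as the final time, we also have $\bar\Delta(u)\gtrsim\bar f(u)\ge f(u)$, so Eq.~(\ref{R2}) follows from Eq.~(\ref{Lower}).

\section{Concluding remarks}
\label{End}

Equation~(\ref{R1}) supplies the criterion that was missing in Ref.~\cite{HA}. Although the heat bath signal is built from three replicas, its decay exponent is a property of one. If another algorithm yields a smaller exponent, as GD did in those simulations, then on time average almost all of its marks lie away from the walls. The measured value $\kappa\simeq0.5$ is the largest that the model allows, and the conjectured regularity of the walls holds on the scales covered by Eq.~(\ref{R3}).

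The recent mixing theorem of Ref.~\cite{GG} is needed for Eq.~(\ref{R3}) and for the logarithmic form of the other estimates. Equations~(\ref{R1}) and (\ref{R2}) use only squares with plus boundary. With the older bound $r^{K\ln r}$ of Ref.~\cite{LMST}, the same proofs give them with $t^{o(1)}$ in place of $(\ln t)^K$, so all conclusions about $\kappa$ are unchanged.

We have not proven the full growth law, since the argument gives no positive lower bound on $\kappa$. Like the bounds of Ref.~\cite{KO}, our main statements involve time averages. The exponent $a$ is small, whereas simulations indicate smooth walls up to the scale $t^{1/2}$~\cite{Geometry}. The critical point and higher dimensions are not covered.

\end{document}
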